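\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\cA{{\mathcal A}}
\def\cG{{\mathcal G}}
\def\cT{{\mathcal T}}
\def\cR{{\mathcal R}}
\def\fM{{\mathfrak M}}
\def\fu{{\mathfrak u}}
\def\fsu{{\mathfrak{su}}}
\def\fso{{\mathfrak{so}}}
\def\fsp{{\mathfrak{sp}}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\UN{{\rm U}}
\def\SU{{\rm SU}}
\def\ri{{\rm i}}
\def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}}
\def\Jac{\operatorname{Jac}}
\def\Ad{{\rm Ad}}
\def\ad{{\rm ad}}
\def\id{{\rm id}}
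\def\reg{{\rm reg}}
\def\red{{\rm red}}
\def\dt{\left.\frac{d}{dt}\right|_{t=0}}

\begin{document}

\begin{center}
{\Large\bf Bi-Hamiltonian spin Sutherland hierarchies:\\[3pt]
classification for compact simple Lie groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip
\begin{abstract}
The spin Sutherland hierarchy of a compact Lie group $G$ is the reduction of free motion on
$T^*G$ by conjugations. Feh\'er showed that it is bi-Hamiltonian for $G=\UN(n)$, and asked about
other groups. We first construct a Poisson bracket, cubic in the momenta, that is compatible after
reduction with both known brackets for $\UN(n)$, and with the canonical bracket for the orthogonal
and symplectic groups. We then prove a converse. For simple $G$, the reduced hierarchy has a
non-trivial second Hamiltonian structure induced by a real-analytic bivector field on $T^*G$ if and
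only if the Lie algebra of $G$ is isomorphic to some $\fso(n)$ or $\fsp(n)$. This excludes all
exceptional groups, as well as $\SU(3)$ and $\SU(n)$ for $n\geq 5$. In rank at least two, every
recursion relation coming from a bivector field polynomial in the momenta is realized by our brackets.
\end{abstract}

{\linespread{0.8}\tableofcontents}

\section{Introduction}

Every compact Lie group gives rise to a trigonometric Sutherland model with spin, obtained by
Poisson reduction of the geodesic flow on the group \cite{FP,LX,Res}. The superintegrability of these
models continues to attract attention \cite{CJRX,MZ}. Their relation to the bi-Hamiltonian approach
of Magri \cite{Mag} is much less understood. In this paper we determine the compact simple
Lie groups for which the spin Sutherland hierarchy is bi-Hamiltonian.

Let $G$ be a compact connected Lie group with maximal torus $T$, and let $\cG=\cT+\cT^\perp$ be the
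corresponding orthogonal decomposition of its Lie algebra. The hierarchy consists of the equations
\be
\dot Q=(dH(J))_0\,Q,\qquad \dot J=[\cR(Q)\,dH(J),J].
\label{I1}\ee
Here $Q$ is a regular element of $T$, $J\in\cG$, $H$ is any invariant function on $\cG$, and the
subscript $0$ denotes the $\cT$-component. The dynamical $r$-matrix $\cR(Q)$ vanishes on $\cT$, and
\be
\cR(Q)=\tfrac12(\Ad_Q+\id)(\Ad_Q-\id)^{-1}\quad\hbox{on}\quad \cT^\perp .
\label{I2}\ee
The observables are the functions of $(Q,J)$ invariant under the normalizer of $T$.
Put $Q=e^q$ and $\phi=J-\Ad_Q^{-1}J$, and let $\phi_\alpha$ be the component of $\phi$ in the real root plane
of $\alpha$. Then the quadratic invariant is the spin Sutherland Hamiltonian,
\be
\frac12|J|^2=\frac12|J_0|^2+\frac18\sum_{\alpha>0}\frac{|\phi_\alpha|^2}{\sin^2(\alpha(q)/2)} .
\label{I3}\ee

For $G=\UN(n)$, Feh\'er \cite[Theorem 4.5]{F1} proved that (\ref{I1}) is Hamiltonian with respect to two
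compatible Poisson brackets. One is linear in $J$ and descends from $T^*G$; the other is quadratic
and descends from the Heisenberg double. This was developed further in \cite{FM}, and extended to
${\rm GL}(n,\C)$ \cite{F2} and to models with two spins \cite{F3}. For general $G$, the reductions of the
cotangent bundle, the Heisenberg double and the quasi-Poisson double are described in \cite{F4}, as
separate systems. The bi-Hamiltonian structures in these works are all of general linear type. The
problem of other Lie groups was posed in \cite{F1} and, to our knowledge, has remained open.

Our first result, Theorem \ref{thm:A}, is that \emph{the hierarchy (\ref{I1}) is tri-Hamiltonian for
$\fu(n)$, and bi-Hamiltonian for $\fso(n)$ and $\fsp(n)$}. The additional bracket is cubic in $J$,
and a single explicit formula covers all cases, including the two brackets of \cite{F1}.

Our main result, Theorem \ref{thm:B}, is the converse: \emph{for simple $\cG$, a non-trivial
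real-analytic second Hamiltonian structure exists only if $\cG$ is isomorphic to some $\fso(n)$ or $\fsp(n)$}.
The precise meaning of this is fixed in Definition \ref{def}. No ansatz is imposed on the second
bracket, and the Jacobi identity is required only after reduction. In particular, the result of \cite{F1}
has no analogue for $\SU(n)$, unless $n=2$ or $n=4$. We also find all recursion relations that come from
polynomial brackets for simple groups of rank at least two, and show that the sequence of three
brackets for $\UN(n)$ cannot be continued.

Several of our ingredients have predecessors. Triples of linear, quadratic and cubic brackets are
familiar from $r$-matrix theory \cite{LP,OR}, and linear--cubic pairs occur for Toda lattices of orthogonal and
symplectic type \cite{Dam}. Our unreduced brackets are modelled on the quasi-Poisson double
\cite{AKSM}. A three-parameter family governed by a discriminant appears in Fairon's study of double
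quasi-Poisson brackets in one variable \cite{Fai}, and double quasi-Poisson brackets were adapted to the
types $B,C,D$ in \cite{AF}. On the negative side, Donin \cite{Don} showed that, for a simple Lie algebra not of type $A$,
no invariant bivector on the dual space is compatible with the Lie--Poisson bracket and has the
Cartan trivector as its Schouten square. The cubic bracket evades this obstruction, since the Cartan
trivector appears in the mixed Schouten bracket instead. Finally, the use of action-angle variables to
obstruct bi-Hamiltonian structures goes back to Brouzet and Fernandes; see \cite{BB,Fer}.

The text is organized as follows. Section 2 fixes the notation and states the problem.
Section 3 contains the construction for the classical groups. In Section 4 we derive
necessary conditions by restricting an arbitrary second bracket to subgroups of semisimple rank zero
and one. We solve these conditions in Section 5. In Section 6 we relate the brackets to the three
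doubles and list what remains open.

\section{The free hierarchy and its second Hamiltonian structures}

Let $G$ be compact and connected, of rank $r$, with Weyl group $W$ and an invariant inner product
$(\ ,\ )$ on $\cG$. We use right translations to identify $T^*G$ with $\fM:=G\times\cG$. The $\cG$-valued derivatives
of $F\in C^\infty(\fM)$ are defined by
\be
(\nabla F,X)+(dF,Y)=\dt F(e^{tX}g,J+tY),\qquad X,Y\in\cG,
\ee
and the canonical Poisson bracket is
\be
\{F,H\}_1=(\nabla F,dH)-(\nabla H,dF)+(J,[dF,dH]).
\label{can}\ee
Let $\cA:=C^\infty(\fM)^G$ be the algebra of functions invariant under simultaneous conjugation of $g$ and $J$.
Differentiating the invariance condition gives
\be
\nabla F+[J,dF]=\Ad_g^{-1}\nabla F,\qquad F\in\cA.
\label{inv}\ee
The elements of $\cA$ that depend only on $J$ are called \emph{free Hamiltonians}. They satisfy
$[J,dH]=0$ and $\{F,H\}_1=(\nabla F,dH)$, and their flows reduce to (\ref{I1}).

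\begin{definition}\label{def}
A Poisson bracket $\{\ ,\ \}'$ on $\cA$ is a \emph{partner} of $\{\ ,\ \}_1$ if the following hold.
\begin{enumerate}
\item[(a)] There is a real-analytic bivector field $P$ on $\fM$ whose bracket restricts to $\{\ ,\ \}'$ on $\cA$.
\item[(b)] $\{\ ,\ \}_1+s\{\ ,\ \}'$ satisfies the Jacobi identity on $\cA$ for all $s\in\R$.
\item[(c)] There are $r$ free Hamiltonians $H^{(j)}$, independent on a dense open set, and free
Hamiltonians $K^{(j)}$, such that $\{F,H^{(j)}\}'=\{F,K^{(j)}\}_1$ for all $F\in\cA$.
\end{enumerate}
The partner is \emph{polynomial} if $P$ can be chosen polynomial in $J$. It is \emph{trivial} if there is a
constant $a$ such that $\{F,H\}'=a\{F,H\}_1$ for all $F\in\cA$ and all free Hamiltonians $H$.
\end{definition}

Condition (c) says that the hierarchy is bi-Hamiltonian. Trivial partners exist for every $G$: add to a
multiple of the canonical bivector the wedge product of two free Hamiltonian vector fields. They generate no
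recursion. The quadratic bracket of \cite{F1} is a non-trivial polynomial partner for $\UN(n)$.
Averaging $P$ over $G$ does not change the bracket on $\cA$, so we may and do assume that $P$ is
conjugation invariant.

\section{Compatible brackets for the classical groups}

In this section $\cG$ is one of $\fu(n)$, $\fso(n)\subset\fu(n)$ and $\fsp(n)\subset\fu(2n)$, with
$(X,Y)=-\tr(XY)$, and $G$ is any compact connected group with Lie algebra $\cG$.
In each case $\cG$ contains $XJY+YJX$ and $XJ^2Y-YJ^2X$ whenever $X,Y,J\in\cG$.
We write $L:=-\ri J$ for the Hermitian Lax matrix. To a real polynomial
\be
p(t)=a+bt+ct^2,\qquad\hbox{where $b=0$ unless $\cG=\fu(n)$},
\label{p}\ee
we attach the $J$-dependent linear operator
\be
S:\cG\to\cG,\qquad SX:=aX+\frac b2(LX+XL)+c\,LXL .
\label{S}\ee
It is symmetric, commutes with $\ad_J$, and depends equivariantly on $J$. Hence
\be
\{F,H\}_p:=(\nabla F,S\,dH)-(\nabla H,S\,dF)+(J,[dF,S\,dH])
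\label{PB}\ee
is an antisymmetric, conjugation invariant bi-derivation of $C^\infty(\fM)$. For $p=1$ it is (\ref{can}).

\begin{proposition}\label{prop:jac}
Put $\delta F:=\nabla F+[J,dF]$ and $\Omega(X,Y,Z):=(X,[Y,Z])$. The Jacobiator
$\Jac(F,H,K):=\{\{F,H\}_p,K\}_p+{\rm c.p.}$ is given by
\be
\Jac(F,H,K)=\Bigl(ac-\frac{b^2}{4}\Bigr)\Bigl(\Omega(\delta F,\delta H,\delta K)-\Omega(\nabla F,\nabla H,\nabla K)\Bigr).
\label{jac}\ee
\end{proposition}

\begin{proof}
Suppose first that $b=0$, so that $SX=aX-cJXJ$. Both sides of (\ref{jac}) are trivector fields. It suffices
to compare them on functions of $g$ and on the linear functions $\ell_X:=(J,X)$. On three functions of $g$,
both sides vanish.

Let $\varphi,\psi$ be functions of $g$, with $U=\nabla\varphi$ and $V=\nabla\psi$. Then $\{\varphi,\psi\}_p=0$,
$\{\psi,\ell_X\}_p=(V,SX)$ and $d\{\psi,\ell_X\}_p=-c(XJV+VJX)$. Therefore
\be
\Jac(\varphi,\psi,\ell_X)=c\,(SU,XJV+VJX)-c\,(SV,XJU+UJX)=ac\,([U,V],[J,X]).
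\ee
The terms with $c^2$ cancel because $(JUJ,XJV+VJX)=-\tr X(JVJUJ+JUJVJ)$ is symmetric in $U$ and $V$.
The result agrees with (\ref{jac}).

It remains to consider $\Jac(F,\ell_X,\ell_Y)$ for arbitrary $F$. For a $\cG$-valued function $Z$ of $J$, let
$Z^\sharp$ be the vector field $\dot g=Zg$, $\dot J=[Z,J]$. Then $Z^\sharp[F]=(\delta F,Z)$ and
\be
[Z_1^\sharp,Z_2^\sharp]=\bigl(Z_1^\sharp[Z_2]-Z_2^\sharp[Z_1]-[Z_1,Z_2]\bigr)^\sharp .
\ee
For any function $H$ of $J$ we have $\{\,\cdot\,,H\}_p=(S\,dH)^\sharp$, and so
\be
\Jac(F,\ell_X,\ell_Y)=-\Bigl([(SX)^\sharp,(SY)^\sharp]+(S\,d\{\ell_X,\ell_Y\}_p)^\sharp\Bigr)[F].
\label{j1}\ee
The equivariance of $S$ gives $Z^\sharp[SY]=[Z,SY]-S[Z,Y]$, whence
\be
[(SX)^\sharp,(SY)^\sharp]=\bigl([SX,SY]-S([SX,Y]+[X,SY])\bigr)^\sharp .
\ee
With $D:=XJ^2Y-YJ^2X$, differentiation of $\{\ell_X,\ell_Y\}_p=(J,[X,SY])$ gives
\be
d\{\ell_X,\ell_Y\}_p=[SX,Y]+[X,SY]-a[X,Y]+cD .
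\ee
Thus the vector field in parentheses in (\ref{j1}) is $Z^\sharp$ with
\be
\begin{aligned}
Z&=[SX,SY]-S(a[X,Y]-cD)\\
&=-ac\bigl([JXJ,Y]+[X,JYJ]-D-J[X,Y]J\bigr)=-ac\,[[J,X],[J,Y]].
\end{aligned}
\ee
Since $\delta\ell_X=[J,X]$ and $\nabla\ell_X=0$, this proves (\ref{jac}) for $b=0$.

For $\fu(n)$, the shift of $L$ by $\tau$ times the unit matrix transforms $\{\ ,\ \}_{p(t)}$ into
$\{\ ,\ \}_{p(t+\tau)}$. It preserves $ac-b^2/4$ and $\ad_J$. This proves (\ref{jac}) whenever $c\neq0$, and the
case $c=0$ follows by continuity.
\end{proof}

Let $T_\reg$ be the set of $Q\in T$ for which $\Ad_Q-\id$ is invertible on $\cT^\perp$. An element $F\in\cA$ is
determined by its restriction $f$ to $T_\reg\times\cG$, which has a $\cT$-valued derivative $\nabla f$ and a
$\cG$-valued derivative $df$. We denote the restriction of $\{F,H\}_p$ by $\{f,h\}_p^\red$. We also put
$H_k:=\frac1k\tr(L^k)$, where $k\geq1$ is arbitrary for $\fu(n)$ and even otherwise.

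\begin{theorem}\label{thm:A}
The brackets $\{\ ,\ \}_p$, with $p$ as in (\ref{p}), are pairwise compatible Poisson brackets on $\cA$.
Their reduced form is
\be
\{f,h\}_p^\red(Q,J)=\bigl(\nabla f-\cR(Q)[J,df],\,S\,dh\bigr)-\bigl(\nabla h-\cR(Q)[J,dh],\,S\,df\bigr),
\label{red}\ee
and they obey the recursion relation
\be
\{F,H_k\}_p=a\{F,H_k\}_1+b\{F,H_{k+1}\}_1+c\{F,H_{k+2}\}_1 .
\label{len}\ee
In particular, $\{\ ,\ \}_{t^2}$ is a non-trivial polynomial partner of the canonical bracket.
\end{theorem}

\begin{proof}
The algebra $\cA$ is closed under the invariant bracket (\ref{PB}). By (\ref{inv}),
$\delta F=\Ad_g^{-1}\nabla F$ for $F\in\cA$. Since $\Omega$ is invariant, (\ref{jac}) vanishes on $\cA$ for every $p$.
The bracket is linear in $p$, which gives compatibility.

The last term of (\ref{PB}) equals $([J,dF],S\,dH)$ and is antisymmetric. Hence
\be
\{F,H\}_p=\bigl(\nabla F+\tfrac12[J,dF],S\,dH\bigr)-\bigl(\nabla H+\tfrac12[J,dH],S\,dF\bigr).
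\ee
At $(Q,J)$ we have $dF=df$ and $(\nabla F)_0=\nabla f$. Equation (\ref{inv}) gives $[J,df]_0=0$ and
$\nabla F=\nabla f-(\cR(Q)+\frac12\id)[J,df]$. This proves (\ref{red}).

Finally, $dH_k=\ri L^{k-1}$ and $S\,dH_k=\ri\,p(L)L^{k-1}$ commute with $J$, which gives (\ref{len}).
The first $r$ of the functions $H_k$ are independent, so condition (c) of Definition \ref{def} holds.
\end{proof}

\begin{remark}
For $\UN(n)$, the cases $p=1$ and $p=t$ of (\ref{red}) are the two brackets of \cite[Theorem 4.5]{F1}.
The derivatives used there are $D_1f=-\ri\nabla f$ and $d_2f=df$, and for $p=t$ one substitutes
$L\,df=S\,df-\frac\ri2[J,df]$.
\end{remark}

\begin{remark}
By (\ref{jac}), the cubic bracket $\{\ ,\ \}_{t^2}$ is a Poisson bracket on all of $C^\infty(\fM)$. For non-Abelian
$G$, however, it becomes compatible with $\{\ ,\ \}_1$ only after reduction. The flow of the
spin Sutherland Hamiltonian $H_2$ (\ref{I3}) is itself bi-Hamiltonian in all cases, since
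\be
\{F,H_2\}_1=\bigl\{F,\tfrac12\log\det(1+L^2)\bigr\}_{1+t^2}.
\ee
\end{remark}

\section{Restriction to subgroups of semisimple rank at most one}

From now on $G$ is any non-Abelian compact connected Lie group, and $\{\ ,\ \}'$ is a partner with invariant bivector $P$.
Fix an open Weyl chamber $\cT_+$. For $\xi\in\cT$, we write $\partial_\xi$ for the directional derivative on $\cT$,
and $\lambda_\xi:=(\xi,\lambda)$ for $\lambda\in\cT$. The invariant functions on $G\times\Ad_G\cT_+$ correspond, by
restriction, to the $T$-invariant functions on $G\times\cT_+$.

\begin{lemma}\label{lem:res}
Let $K$ be the centralizer of a subtorus $T'\subset T$, and $\fM_K:=K\times{\rm Lie}(K)\subset\fM$.
There is an analytic bivector field $P_K$ on $\fM_K$, invariant under the normalizer of $T'$ and polynomial in $J$
if $P$ is, whose bracket satisfies $\{F|_{\fM_K},H|_{\fM_K}\}'=\{F,H\}'|_{\fM_K}$ for $F,H\in\cA$. On the
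$K$-invariant functions on $K\times\Ad_K\cT_+$ this is a Poisson bracket, compatible with the canonical bracket of $T^*K$.
\end{lemma}

\begin{proof}
The manifold $\fM_K$ is the fixed point set of $T'$. Along it, $T\fM$ is the sum of $T\fM_K$ and a $T'$-invariant
complement without fixed vectors. The differentials of invariant functions annihilate this complement, so we can
take for $P_K$ the component of $P$ in $\wedge^2T\fM_K$. By (\ref{can}), the same procedure applied to $\{\ ,\ \}_1$
gives the canonical bracket of $T^*K$. Every $T$-invariant function on $K\times\cT_+$ extends, by averaging, to
a $T$-invariant function on $G\times\cT_+$. Locally in $\lambda\in\cT_+$ it is thus the restriction of an element of
$\cA$, and the Jacobi identities are inherited from $\cA$.
\end{proof}

\begin{lemma}\label{lem:N}
There is a $W$-equivariant analytic map $N:\cT\to{\rm End}(\cT)$, polynomial if $P$ is, such that
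\be
\{F,H\}'(g,\lambda)=\bigl(N(\lambda)(\nabla F)_0,\,dH(\lambda)\bigr),\qquad g\in G,\ \lambda\in\cT_+,
\label{N}\ee
for all $F\in\cA$ and all free Hamiltonians $H$. The partner is trivial if and only if $N$ is a constant multiple of the identity.
\end{lemma}

\begin{proof}
On the dense open subset of $\cT_+$ where the $H^{(j)}$ are local coordinates, define $N$ by requiring its transpose to
map $dH^{(j)}$ to $dK^{(j)}$. Then (\ref{N}) holds there, by condition (c) and the chain rule.
Apply Lemma \ref{lem:res} with $K=T$, and write $g=e^\theta$ and $\theta_\xi=(\xi,\theta)$. We obtain
\be
(N(\lambda)\xi,\eta)=P_T(d\theta_\xi,d\lambda_\eta)\big|_{(1,\lambda)} .
\ee
The right-hand side extends $N$ to $\cT$ with the stated properties, and (\ref{N}) extends by continuity.
The last claim is immediate from (\ref{N}).
\end{proof}

We call $N$ the \emph{recursion operator} of the partner. For $\{\ ,\ \}_p$ it is
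$\diag(p(\lambda_1),\dots,p(\lambda_r))$ in the standard coordinates on $\cT$.

Now fix a positive root $\alpha$. Let $T_\alpha$ be the subtorus with Lie algebra $\cT_\alpha:=\ker\alpha$, and $K$ its centralizer.
Then $K$ is finitely covered by $T_\alpha\times\SU(2)$, and $\cT=\cT_\alpha+\R\epsilon$ with $\epsilon=\diag(\ri,-\ri)\in\fsu(2)$.
We write $\lambda=x+y\epsilon$, where $x\in\cT_\alpha$ and $y>0$ on $\cT_+$. The $y$-coordinate of a vector $\xi$ is denoted by $\xi_y$,
and the Hessian of a function $\Phi$ on $\cT$ by $\Phi''$.

\begin{proposition}\label{prop:eqs}
The $\cT$-valued one-forms $N^kd\lambda$ are closed for all $k\geq1$. Moreover, there are convergent power series
$\Phi_1,\Phi_2$ at $0\in\cT$, without constant term, even in $y$, and polynomial if $P$ is, such that for all $\xi,\eta\in\cT$
\begin{align}
&\Phi_1''(N\xi,\eta)-\Phi_1''(\xi,N\eta)=0,\label{E1}\\
&\Phi_2''(N\xi,\eta)-\Phi_2''(\xi,N\eta)+\partial_\xi\Phi_1\,\partial_\eta\Phi_2-\partial_\eta\Phi_1\,\partial_\xi\Phi_2=0,\label{E2}
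\end{align}
and for all $\xi\in\cT_\alpha$
\be
y^2\,\partial_\xi\Phi_1+y^4\,\partial_\xi\Phi_2=2y\,(N\xi)_y+O(y^6).
\label{E3}\ee
\end{proposition}

\begin{proof}
\emph{Coordinates.} We lift the brackets of Lemma \ref{lem:res} to the covering space of $\fM_K$, and write
\be
g=(\sigma,\gamma),\quad \sigma\in T_\alpha,\quad
\gamma=\begin{pmatrix}z&\zeta\\-\bar\zeta&\bar z\end{pmatrix}\in\SU(2),\qquad J=x+j,\quad j\in\fsu(2).
\ee
With $|j|^2:=\det j$, consider the invariant analytic function
\be
C:=\tfrac14|j-\gamma^{-1}j\gamma|^2 .
\ee
It is an invariant function of the moment map of the conjugation action, and hence a Casimir of $\{\ ,\ \}_1$ on invariant functions.
In the gauge $j=y\epsilon$ we have $C=y^2|\zeta|^2$, and the residual torus rotates $\zeta$ and fixes $z$.
On the part $0<|\zeta|<1$ of the quotient space we can therefore use the coordinates
\be
\lambda\in\cT_+,\qquad 0<C<y^2,\qquad \theta=\log\sigma+\varphi\epsilon\quad\hbox{with}\quad\varphi=\arg z .
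\ee
The angle $\theta$ runs over a compact torus. The deck transformations of the covering act by non-trivial translations of $\theta$, so the
local identities of Lemma \ref{lem:res} remain valid. Left multiplication of $g$ by $e^\xi$, $\xi\in\cT$, shifts $\theta$ by $\xi$ and
preserves $\lambda$ and $C$. By (\ref{N}), the bracket $\{\ ,\ \}^s:=\{\ ,\ \}_1+s\{\ ,\ \}'$ satisfies
\be
\{\lambda_\xi,\lambda_\eta\}^s=\{C,\lambda_\eta\}^s=0,\qquad
\{\theta_\xi,\lambda_\eta\}^s=(\xi+sN\xi,\eta),\qquad \{\theta_\xi,C\}^s=s\Gamma_\xi,
\ee
where $\Gamma_\xi:=\{\theta_\xi,C\}'$.

\smallskip
\emph{Commuting vector fields.} The Jacobi identity for $(\theta_\xi,C,\lambda_\eta)$ gives, at first order in $s$,
$\{\Gamma_\xi,\lambda_\eta\}_1=0$. Thus $\Gamma_\xi$ does not depend on $\theta$. Consequently, $\{\theta_\xi,\,\cdot\,\}^s$ acts on functions of
$(\lambda,C)$ as the vector field
\be
X_\xi=\partial_\xi+s\bigl(\partial_{N\xi}+\Gamma_\xi\,\partial_C\bigr).
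\ee
For a function $f(\lambda,C)$, the Jacobi identity gives $[X_\xi,X_\eta]f=\{\omega,f\}^s$, where
$\omega=\{\theta_\xi,\theta_\eta\}^s$ is single-valued on the torus. The right-hand side is a combination of
$\theta$-derivatives of $\omega$ with $\theta$-independent coefficients, and the left-hand side does not depend on $\theta$.
Integration over the torus yields
\be
[X_\xi,X_\eta]=0\qquad\hbox{for all } s.
\label{comm}\ee
In particular, the vector fields $\lambda\mapsto(\id+sN)\xi$ commute. Near any point and for small $s$ they form a frame,
whose dual coframe $(\id+sN)^{-1}d\lambda$ is then closed. Expansion in $s$ shows that $N^kd\lambda$ is closed on $\cT_+$,
and hence on $\cT$ by analyticity.

\smallskip
\emph{Boundary values.} The function $C\geq0$ has vanishing differential at $\zeta=0$, where $\theta$ is smooth.
The function $|j|^2-C=y^2|z|^2\geq0$ has vanishing differential at $z=0$, where $\theta_\xi$ is still smooth if $\xi\in\cT_\alpha$.
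Since the bracket is given by a bivector field, we conclude that
\be
\Gamma_\xi\big|_{C=0}=0\quad(\xi\in\cT),\qquad\qquad \Gamma_\xi\big|_{C=y^2}=2y\,(N\xi)_y\quad(\xi\in\cT_\alpha).
\label{bc}\ee

\smallskip
\emph{Regularity at the origin.} Put $\sigma=1$, $\gamma=\epsilon$ and $j=m\epsilon+j_\perp$ with $j_\perp$ off-diagonal. At such points
\be
C=|j_\perp|^2,\qquad y^2=m^2+|j_\perp|^2,
\ee
and passing to the gauge $j=y\epsilon$ gives $z=\ri m/y$. For $\xi\in\cT_\alpha$, the function $\Gamma_\xi=P_K(d\theta_\xi,dC)$ is analytic in $(x,j)$.
So is
\be
\{\tfrac12\tr\gamma,C\}'=\{|z|\cos\varphi,C\}'=-\frac my\,\{\varphi,C\}' .
\ee
On an open cone in the space of $(x,j)$, the functions $\Gamma_\xi$ and $\{\varphi,C\}'$ depend only on $x$, $y$ and $C$.
It follows that the two analytic functions are invariant under rotations of $j_\perp$, and that the first is even and the
second is odd in $m$. Therefore $\Gamma_\xi$ for $\xi\in\cT_\alpha$, and $y^{-1}\{\varphi,C\}'$, are convergent power series in
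$x$, $m^2$ and $|j_\perp|^2$, or equivalently in $x$, $y^2$ and $C$. They are polynomials if $P$ is polynomial.
Thus (\ref{comm}) and (\ref{bc}) are identities of power series at $\lambda=0$, $C=0$.

\smallskip
\emph{Conclusion.} The $\partial_C$-component of (\ref{comm}) gives $\partial_\xi\Gamma_\eta=\partial_\eta\Gamma_\xi$ at order $s$. Hence
$\Gamma_\xi=\partial_\xi\Phi$ for a unique series $\Phi(\lambda,C)$ with $\Phi(0,C)=0$. By the previous step $\Phi$ is even in $y$, and by (\ref{bc}) it has the form
$\Phi=C\Phi_1+C^2\Phi_2+O(C^3)$. At order $s^2$ we get
\be
\Phi''(N\xi,\eta)-\Phi''(\xi,N\eta)+\partial_\xi\Phi\,\partial_\eta\partial_C\Phi-\partial_\eta\Phi\,\partial_\xi\partial_C\Phi=0 .
\ee
The coefficients of $C$ and $C^2$ are (\ref{E1}) and (\ref{E2}). The second relation in (\ref{bc}) gives (\ref{E3}).
\end{proof}

\section{Classification of the recursion operators}

We analyze the conditions of Proposition \ref{prop:eqs} through leading terms, using two conventions.
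In the first, the \emph{leading term} of a non-zero power series is its non-zero homogeneous component of lowest degree.
In the second, which is available for polynomial partners, it is the one of highest degree.
The two lemmas below hold with either convention. All polynomials are extended to $\cT_\C$.

The first lemma uses the fact, standard in Nijenhuis geometry \cite{BKM1,BKM2}, that closedness of the forms $B^kd\lambda$
passes to holomorphic functions of $B$. Its nilpotent case uses the classical observation, going back to \cite{GN}, that a homogeneous vector field
whose Jacobian matrix has square zero moves points along straight lines.

\begin{lemma}\label{lem:frame}
Let $\cG$ be simple, and suppose that the leading term $B$ of $N$ has degree $d\geq1$. Then $\cT_\C$ has a basis
$e_1,\dots,e_r$, with dual coordinates $u_1,\dots,u_r$, such that
\be
B(\lambda)e_i=u_i^d\,e_i,\qquad i=1,\dots,r.
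\label{B}\ee
Every element of $W$ permutes the $e_i$ up to $d$-th roots of unity.
\end{lemma}

\begin{proof}
The map $B$ is $W$-equivariant. The form $B^kd\lambda$ is a homogeneous component of $N^kd\lambda$, and is therefore closed.
Let $E$ be the Euler vector field of $\cT_\C$. We shall use that a closed one-form $\beta$ with ${\mathcal L}_E\beta=\kappa\beta$
satisfies $d(\iota_E\beta)=\kappa\beta$.

Suppose that $B$ is everywhere nilpotent, and take the largest $k$ with $B^k\not\equiv0$. The real, equivariant vector field
$\nu(\lambda):=B^k\lambda$ has Jacobian matrix $(kd+1)B^k$. Hence $\nu\not\equiv0$, and $\partial_\nu\nu=(kd+1)B^{2k}\lambda=0$.
The integral curves of $\nu$ are thus the full lines $\lambda+t\nu(\lambda)$, $t\in\R$. By equivariance $\nu$ is tangent to the walls of the Weyl chambers,
so the line through a regular $\lambda$ never meets a wall. Then all roots vanish on $\nu(\lambda)$, which gives $\nu\equiv0$, a contradiction.

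Let ${\mathcal U}\subset\cT_\C$ be the set on which the polynomial $t\det(t-B(\lambda))$ has the maximal number of distinct roots $t$.
It is Zariski open, connected and $W$-invariant. On ${\mathcal U}$, the non-zero eigenvalues of $B$ and their spectral projectors are locally holomorphic.
The form $(t-B)^{-1}d\lambda$ is closed for large $t$. Being rational in $t$, it is closed for every $t$ outside the spectrum.
By the Cauchy formula, $f(B)d\lambda$ is locally closed for every function $f$ holomorphic near the spectrum.

Fix a non-zero eigenvalue, with spectral projector $\Pi$. The form $\Pi\,d\lambda$ is closed and homogeneous of degree one.
Hence $d(\Pi\lambda)=\Pi\,d\lambda$, and $\Pi\lambda$ does not vanish on any open set. Next, let $f(t)$ be a branch of $t^{-1/d}$ near the chosen
eigenvalue and zero near the rest of the spectrum. Then $f(B)d\lambda$ is closed and homogeneous of degree zero. It follows that
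\be
e:=f(B(\lambda))\,\lambda
\label{e}\ee
is a locally constant vector. It lies in the image of $\Pi$, and it is non-zero because $f(B)$ is invertible there.
The line $\C e$ does not depend on the branch.

We have attached to each point of ${\mathcal U}$ a non-empty set of linearly independent lines, one for each non-zero eigenvalue.
This set is locally constant, hence constant, and by equivariance it is permuted by $W$. As $W$ acts irreducibly on $\cT_\C$,
there are exactly $r$ lines $\C e_i$. Thus $B$ has $r$ simple non-zero eigenvalues $b_i$ with eigenvectors $e_i$. Now (\ref{e}) reads
$e_i=b_i^{-1/d}u_ie_i$, which gives $b_i=u_i^d$. Finally, if an element of $W$ maps $e_i$ to $\kappa e_k$, then the equivariance of $B$ gives $\kappa^d=1$.
\end{proof}

The next lemma does not assume that $\cG$ is simple.

\begin{lemma}\label{lem:deg}
Suppose that the leading term of $N$ has the form (\ref{B}) with $d\geq1$, and that the reflection in some root $\alpha$
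interchanges $e_1$ and $e_2$ and fixes the other $e_i$. Then $d\leq2$.
\end{lemma}

\begin{proof}
Assume that $d\geq3$, and apply Proposition \ref{prop:eqs} to $\alpha$. The coordinate $y$ is a non-zero complex multiple of $u_1-u_2$.
The relations (\ref{E1})--(\ref{E3}) are preserved under $y\mapsto y/\kappa$, $\Phi_2\mapsto\kappa^2\Phi_2$, so we may assume that
\be
u_1=w+y,\qquad u_2=w-y .
\ee
The wall $y=0$ is spanned by $e_1+e_2,e_3,\dots,e_r$. We write $\partial_i=\partial/\partial u_i$ and $\partial_w=\partial_1+\partial_2$.
We have $(Be_i)_y=0$ for $i>2$, and
\be
2y\,\bigl(B(e_1+e_2)\bigr)_y=y(u_1^d-u_2^d)=2d\,w^{d-1}y^2+\tfrac13d(d-1)(d-2)\,w^{d-3}y^4+O(y^6).
\label{exp}\ee

We first find the leading term $\Psi$ of $\Phi_1$. By (\ref{exp}) and the coefficient of $y^2$ in (\ref{E3}), the leading term of $\Phi_1|_{y=0}$ is $2w^d$.
The leading part of (\ref{E1}) is $(u_i^d-u_k^d)\partial_i\partial_k\Psi=0$. Hence $\Psi=\sum_i\kappa_iu_i^l$ for some $l\geq1$, and $\kappa_1=\kappa_2$ because $\Phi_1$ is even in $y$.
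Such a polynomial does not vanish identically on $y=0$, so its restriction must be $2w^d$. Therefore
\be
\Psi=u_1^d+u_2^d,\qquad \partial_w\Psi=2d\,w^{d-1}+d(d-1)(d-2)\,w^{d-3}y^2+O(y^4).
\ee
The coefficient of $y^4$ in (\ref{E3}) now shows that the leading term of $\partial_w\Phi_2|_{y=0}$ is
\be
-\tfrac23\,d(d-1)(d-2)\,w^{d-3}\neq0 .
\label{lead}\ee

In particular $\Phi_2\neq0$. Let $\Theta$ be its leading term, of degree $l'\geq1$. The leading part of (\ref{E2}) is
\be
(u_i^d-u_k^d)\,\partial_i\partial_k\Theta+\partial_i\Psi\,\partial_k\Theta-\partial_k\Psi\,\partial_i\Theta=0 .
\ee
For $i=1$ and $k>2$ this says that $(u_1^d-u_k^d)\partial_k\Theta$ does not depend on $u_1$. Since $\Theta$ is a polynomial, $\partial_k\Theta=0$.
For $i=1$ and $k=2$ it says that
\be
\partial_1\partial_2\bigl((u_1^d-u_2^d)\,\Theta\bigr)=0 .
\ee
The polynomial in parentheses is homogeneous and vanishes for $u_1=u_2$. Thus
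\be
(u_1^d-u_2^d)\,\Theta=\kappa\,(u_1^{d+l'}-u_2^{d+l'}),\qquad\kappa\neq0 .
\ee
Taking $u_1/u_2$ to be a primitive $d$-th root of unity, we see that $d$ divides $l'$. On the other hand,
$\Theta|_{y=0}=\kappa(1+l'/d)w^{l'}$, so the leading term of $\partial_w\Phi_2|_{y=0}$ has degree $l'-1$. Comparison with (\ref{lead}) gives
$l'=d-2$. This is impossible, since $d$ does not divide $d-2$ when $d\geq3$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:B}
Let $G$ be a compact connected Lie group.
\begin{enumerate}
\item[(i)] If $\cG$ is simple, then a non-trivial partner exists if and only if $\cG$ is isomorphic to some $\fso(n)$ or $\fsp(n)$.
Thus there is none for $G_2$, $F_4$, $E_6$, $E_7$, $E_8$, nor for $\fsu(n)$ with $n=3$ or $n\geq5$.
\item[(ii)] Let $\cG$ be simple of rank at least two, and let $\{\ ,\ \}'$ be a non-trivial polynomial partner. Then there are an
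identification of $\cG$ with $\fso(n)$ or $\fsp(n)$ and real constants $a$ and $c\neq0$ such that
\be
\{F,H\}'=\{F,H\}_{a+ct^2}
\ee
for all $F\in\cA$ and all free Hamiltonians $H$.
\item[(iii)] Let $G=\UN(n)$ with $n\geq2$, and $d\geq3$. No partner satisfies $\{F,H_k\}'=\{F,H_{k+d}\}_1$ for $k=1,\dots,n$ and all $F\in\cA$.
Moreover, no polynomial partner has recursion operator $\diag(p(\lambda_1),\dots,p(\lambda_n))$ with a polynomial $p$ of degree $d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Existence in (i) is given by Theorem \ref{thm:A}. This also settles rank one, since $\fsu(2)\cong\fsp(1)$.

Let $\cG$ be simple with $r\geq2$, and take a non-trivial partner. The operator $N(0)$ commutes with $W$, so it is a scalar.
By subtracting a multiple of $\{\ ,\ \}_1$ we arrange that $N(0)=0$. Then $N\neq0$, and its leading term $B$ has degree $d\geq1$.
Choose a basis as in Lemma \ref{lem:frame}. By irreducibility, some reflection in $W$ permutes the lines $\C e_i$ non-trivially.
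Since a reflection differs from the identity by an operator of rank one, it interchanges two lines, say the first two, and fixes the other $e_i$.
After multiplying $e_2$ by a $d$-th root of unity, which preserves (\ref{B}), we can apply Lemma \ref{lem:deg}. Hence $d\leq2$.
If $d=1$, then $e_1+\dots+e_r$ is fixed by $W$, which is impossible. So $d=2$, and $W$ acts on the $e_i$ by signed permutations.

The reflections among the signed permutations are $e_i\leftrightarrow\pm e_k$ and $e_i\mapsto-e_i$. By irreducibility, the pairs
$\{i,k\}$ that occur for $W$ form a connected graph. After changing the signs of some $e_i$, the group $W$ therefore contains all permutations.
Again by irreducibility, it contains a further reflection. Hence $W$ is the Weyl group of type $B_r$ or $D_r$ in its standard realization,
and $\cG$ is isomorphic to $\fso(2r+1)$, $\fsp(r)$ or $\fso(2r)$. This proves (i).

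For a polynomial partner, the above argument applies with both conventions. The lowest and the highest term of $N$ both have degree two, and so $N=B$.
The real span of the $e_i$ is a $W$-invariant real form of $\cT_\C$, and by Schur's lemma it equals $\kappa\cT$ for some $\kappa\in\C^*$.
In the basis $e_i/\kappa$ of $\cT$, with coordinates $\lambda_i$, we have $N=\kappa^{-2}\diag(\lambda_1^2,\dots,\lambda_r^2)$, and $\kappa^{-2}$ is real.
Up to a common factor, the roots take the standard form of type $B_r$, $C_r$ or $D_r$ in this basis. Hence there is an isomorphism of $\cG$ onto
the corresponding matrix algebra that takes this basis to a multiple of the standard one. The inner product becomes a positive multiple of $-\tr(XY)$,
and this factor can be absorbed into $a$ and $c$. Now (ii) follows from (\ref{N}), after restoring the scalar $N(0)$.

In both cases of (iii), the leading term of $N$ is a non-zero multiple of $\diag(\lambda_1^d,\dots,\lambda_n^d)$, with the first and the second convention
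respectively. After a common rescaling of the standard basis, this contradicts Lemma \ref{lem:deg}.
\end{proof}

\begin{remark}\label{rem:sing}
The assumption that $P$ is regular along the zero section $J=0$ cannot be dropped. If $r\geq2$, choose a non-constant, positive, invariant
analytic function $\chi$ on $\cG\setminus\{0\}$, homogeneous of degree zero. Let ${\mathcal E}$ be the Euler vector field of the fibres of $\fM$.
A check on homogeneous functions shows that the pull-back of $\{\ ,\ \}_1$ by the diffeomorphism $(g,J)\mapsto(g,J/\chi(J))$ is
\be
\{F,H\}^\chi=\chi\{F,H\}_1+{\mathcal E}[H]\{F,\chi\}_1-{\mathcal E}[F]\{H,\chi\}_1 .
\ee
This is the usual effect of rescaling a contact form. The formula is linear in $\chi$, so the bracket is compatible with $\{\ ,\ \}_1$.
It satisfies $\{F,H\}^\chi=\{F,\chi H\}_1$ for every free Hamiltonian $H$ that is homogeneous of degree one on $J\neq0$.
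Thus every such $G$ admits second structures that are singular at $J=0$.
\end{remark}

\section{Discussion}

We have shown that, among the compact simple Lie algebras, exactly the orthogonal and symplectic ones give bi-Hamiltonian spin Sutherland
hierarchies in the sense of Definition \ref{def}. The proof explains the role of the centre in \cite{F1}. A recursion operator that is linear in $J$
forces the Weyl group to fix a vector, which happens for $\UN(n)$ but not for $\SU(n)$. The exceptions $\SU(2)$ and $\SU(4)$ come from
$\fsu(2)\cong\fsp(1)$ and $\fsu(4)\cong\fso(6)$. For $\SU(3)$ and $G_2$, the conditions of Lemma \ref{lem:frame} can be met with a pair of complex conjugate
basis vectors, but only if $d$ is a multiple of $3$ or $6$, respectively. These cases are eliminated by Lemma \ref{lem:deg}.

The family (\ref{red}) also links the three doubles studied in \cite{F4}. The member $p=1$ is the reduced cotangent bundle.
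For $p=1-t^2$ and $\|L\|<1$, the variable $Y=(1+L)(1-L)^{-1}$ is a positive matrix. In terms of $Y$, formula (\ref{red}) becomes twice
the formula for $p=t$, which for $\UN(n)$ is the reduced Heisenberg double bracket of \cite{F1}. For $p=1+t^2$, the Cayley transform $k=(1+J)(1-J)^{-1}$ lies in
the classical group. The left and right derivatives with respect to $k$ satisfy $\nabla_kf+\nabla_k'f=S\,df$ and $\nabla_kf-\nabla_k'f=[J,df]$, and so
\be
\tfrac12\{f,h\}^\red_{1+t^2}=(\nabla f,\nabla_kh)-(\nabla h,\nabla_kf)+(\nabla_kf,\cR(Q)\nabla_kh)-(\nabla_k'f,\cR(Q)\nabla_k'h).
\ee
This has the form of the reduced bracket of the internally fused double \cite{AKSM,F4}. The three cases are distinguished by the sign of the discriminant in (\ref{jac}).

Some questions are not settled here. Theorem \ref{thm:B} concerns real-analytic bivector fields. We do not know whether the excluded groups admit
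$C^\infty$ second structures whose recursion operator agrees with a scalar to infinite order at $J=0$. Part (ii) determines the action of a polynomial partner on
the free Hamiltonians, and not the whole bracket. The theorem also does not address structures defined only on a single symplectic leaf, such as that of the
spinless Sutherland model. Finally, the elliptic generalization proposed in \cite{F1} is not treated in this paper.

\end{document}
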